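# The Kleiman–Thorup Theorem by Inverting One Element

Claude

*Autonomous unpublished manuscript*

> Let $A$ be a Noetherian local domain, and let $A[M]\subset A[N]$ be graded domains generated in degree 1 by finite modules $M\subset N$ that agree generically. Let $E$ be the part of $C:=\operatorname{Proj}(A[M])$ lying over those primes of $A$ at which $A[N]$ is not finite over $A[M]$. Kleiman and Thorup gave four conditions under which $\dim E=\dim C-1$, three of them with no catenary hypothesis. For universally catenary $A$, they gave two conditions under which $E$ is equidimensional.
>
> We derive their whole theorem from Krull's principal ideal theorem and the dimension formula. For nonzero $\nu\in N$, the locus in $\operatorname{Spec}(A[M])$ where $\nu$ is not integral is the hypersurface $1/\nu=0$ in $\operatorname{Spec}(A[M][1/\nu])$. The grading bounds the dimension of this hypersurface from below. Under either of the last two conditions, Nakayama's lemma shows that these hypersurfaces cover $E$. The proof uses no blowups, valuations, completions, or normalizations.

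## 1. The Theorem and an Application

**(1.1)** *Introduction.* This note gives a short proof of the main theorem of Kleiman and Thorup's paper [4], with the hypotheses and conclusions unchanged. The proof is in (2.1)–(2.4).

Fix a Noetherian local domain $A$ and finitely generated torsion-free modules $0\ne M\subsetneq N$. Fix any graded domain $S=A[N]$ that has $S_0=A$ and $S_1=N$ and is generated over $A$ by $N$. Write $R=A[M]$ for the subalgebra that $M$ generates. Put
$$X:=\operatorname{Spec}(A),\qquad P:=\operatorname{Proj}(S),\qquad C:=\operatorname{Proj}(R),\qquad r:=\dim P,$$
and write $p\colon P\to X$ and $c\colon C\to X$ for the projections. The theorem concerns the closed sets
$$Y:=\operatorname{Supp}(N/M),\qquad Z:=\mathbf V(MS)\subset P,\qquad E:=c^{-1}p(Z),\qquad F:=c^{-1}Y.$$
A space is called *biequidimensional* if all its maximal chains of irreducible closed subsets have the same length.

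**Theorem** (Kleiman–Thorup [4, (1.1)]). *Suppose $Y\neq X$, and consider these conditions:*

- *(a) $N$ is free, and $S$ is its symmetric algebra;*
- *(b) $A$ is universally catenary, and $S$ is not a finite $R$-module;*
- *(c) $Z$ is nonempty, and $Z=p^{-1}p(Z)$ as sets;*
- *(d) $\dim\mathcal O_{P,z}=r$ for some $z\in Z$.*

*(1) Each of the four conditions implies $\dim E=\dim F=r-1$. Condition (a) also implies $p(Z)=Y$ and $E=F$.*

*(2) Suppose $A$ is universally catenary. If (a) holds, or if $Z=p^{-1}p(Z)$ as sets, then $C$, $P$, and $E$ are biequidimensional.*

The idea is to work with the birational map of affine cones $\operatorname{Spec}(S)\to\operatorname{Spec}(R)$, one element $\nu\in N$ at a time. The locus where $\nu$ is not integral over $R$ lies over $p(Z)$, and it is defined by a single equation once $1/\nu$ is adjoined to $R$. For (1), we choose a $\nu$ that does not vanish at $z$. For (2), we observe that the fiber of the map of cones over a point of $E$ is either empty or an affine space of positive dimension. So some $\nu$ is not integral there.

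The proof in [4] builds on an analytic argument of Gaffney and Massey [1]. It blows up $P$ along $Z$, forms a further blowup for each $\nu$, and draws on the dimension theory in [3]. To prove (2), it shows that the exceptional divisors $E_\nu$ of the latter blowups cover $E$. That step, (2.4)–(2.8) in [4], constructs and then perturbs paths parameterized by valuation rings.

Two ideas are kept from that proof. Our hypersurfaces define the same sets $E_\nu$, as explained in (1.3), and the use of the dimension inequality in (2.3) follows [4, (2.2)]. The saving comes from recognizing $E_\nu$ as the locus where $\nu$ is not integral. The blowups then become unnecessary, and Nakayama's lemma replaces the paths.

The closest later work centers on a theorem of Simis, Ulrich, and Vasconcelos [9, Thm. 4.1], recalled in (1.2), which tests integrality in codimension one. Their ideas led to simpler treatments of the exceptional fiber; see [5] and [10]. In [10], Thorup also reproved their theorem by projective methods. Rangachev recovered and strengthened the codimension-one statement about $E$ in [7, Thm. 6.1], using completion, finiteness of integral closure, and a Bertini theorem. In [8], he derived the theorem of [9] from results on associated primes. Those results are proved by completion, or alternatively by the theory of Krull domains and theorems of Ratliff.

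To obtain the full theorem above from the theorem of [9], one must first prove the latter. One must then remove its catenary hypothesis for (a), (c), and (d) in (1), and treat every component of $E$ in (2). Here the first task shrinks to the few lines of Lemma (2.2), and the other two are handled directly with the same lemma. I know [5], [9], and [10] only through abstracts and the accounts in [7] and [8]. So I cannot compare with them line by line, and Thorup's argument may be a geometric form of (2.2)(3).

No novelty is claimed for the lemma itself. Testing the integrality of $\nu$ in $R[1/\nu]$ is a classical device; see the proof of Theorem 10.4 in [6]. The course post [11] uses the same device to look for a prime of height one in the algebraic Hartogs lemma. Part (3) of the lemma is a form of the theorem of [9], and it is akin to Jelonek's theorem [2] on the set where a polynomial map is not proper. The contribution here is the direct passage from this lemma to the whole theorem.

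**(1.2)** *Integrality in Codimension One.* The lemma also yields the theorem of [9] in full generality. This result is not used to prove the theorem in (1.1), and its proof is left to (2.5).

**Criterion** (Simis–Ulrich–Vasconcelos). *Let $B\subset B'$ be rings, with $B$ Noetherian, universally catenary, and locally equidimensional. Suppose that minimal primes of $B'$ contract to minimal primes of $B$, and that $B'_{\mathfrak q}$ is integral over $B_{\mathfrak q}$ for every prime $\mathfrak q$ of $B$ of height at most $1$. Then $B'$ is integral over $B$.*

**(1.3)** *Example.* Let $\mathfrak a$ be a nonzero proper ideal of $A$, and let $\nu$ be a variable. Take $N:=A\nu$ and $M:=\mathfrak a\nu$. Then $R[1/\nu]$ is the extended Rees algebra of $\mathfrak a$, and its quotient by $1/\nu$ is the associated graded ring. In this case, (2.3) is essentially the familiar computation of the dimension of that ring.

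In general, for nonzero $\nu\in N$, the ring $R[1/\nu]$ is the extended Rees algebra of the ideal generated by $M/\nu$ in $A[M/\nu]$. So the Proj of its quotient by $1/\nu$ is the divisor $E_\nu$ of [4, (2.1)]. This identification is not needed below.

## 2. Proof of the theorem and criterion

**(2.1)** *Preliminaries.* We use two textbook theorems of dimension theory.

*Krull's theorem* [6, Thms. 13.5, 13.6]. Let $u$ be a nonzero element of a Noetherian domain $T$. Then every minimal prime of $uT$ has height $1$. Moreover, $\operatorname{ht}(\mathfrak P/uT)\ge\operatorname{ht}\mathfrak P-1$ for every prime $\mathfrak P$ containing $u$.

*The dimension formula* [6, Thms. 15.5, 15.6]. Let $V\to W$ be a dominant map of finite type between integral Noetherian schemes. Let $\tau$ be the transcendence degree of the extension of function fields. If $v\in V$ maps to $w\in W$, then
$$\dim\mathcal O_{V,v}+\operatorname{tr.deg}_{k(w)}k(v)\le\dim\mathcal O_{W,w}+\tau,\tag{2.1.1}$$
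and equality holds if $W$ is universally catenary.

It follows, with no catenary hypothesis, that
$$\dim V\le\dim W+\tau,\quad\text{with equality if }V\to W\text{ is proper.}\tag{2.1.2}$$
For the equality, take a chain of specializations of length $\tau$ in the generic fiber. Since the map is closed, this chain can be continued by lifting any chain in $W$ that starts at the generic point.

Now take the setup of (1.1), with $Y\ne X$. Then $aN\subset M$ for some nonzero $a\in A$, so $R[1/a]=S[1/a]$. Hence $R$ and $S$ have the same fraction field, and $C$ and $P$ have the same function field. Let $e$ be the transcendence degree of the latter field over $A$, and put $d:=\dim A$. Both $C$ and $P$ are integral, and are proper and dominant over $X$. So (2.1.2) gives
$$\dim C=\dim P=r=d+e.$$
Off $Y$, the modules $M$ and $N$ agree, so $p(Z)\subset Y$. Thus $E\subset F\subsetneq C$, and therefore
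$$\dim E\le\dim F\le r-1.\tag{2.1.3}$$

A closed point of $C$ or $P$ lies over the closed point of $X$, and the residue field extension is finite. So (2.1.1) gives the following fact.

(2.1.4) *If $A$ is universally catenary, then the local ring of $C$ or $P$ at any closed point has dimension $r$.*

Finally, a prime $\mathfrak p$ of $A$ lies outside $p(Z)$ exactly when $(S/MS)_{\mathfrak p}$ vanishes in large degree, that is, when $(S_{n+1})_{\mathfrak p}=(MS_n)_{\mathfrak p}$ for all large $n$. Hence
$$\mathfrak p\notin p(Z)\iff S_{\mathfrak p}\text{ is a finite }R_{\mathfrak p}\text{-module}.\tag{2.1.5}$$
Fix an ideal $I$ of $A$ with $\mathbf V(I)=p(Z)$. Then the homogeneous ideal $IR$ defines $E$.

**(2.2) Lemma.** *Let $R$ be any Noetherian domain, and let $\nu$ be a nonzero element of an algebraic extension of its fraction field. Put*
$$u:=1/\nu,\qquad T:=R[u],\qquad J:=R\cap uT.$$

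*(1) The natural map $R/J\to T/uT$ is an isomorphism.*

*(2) A prime $\mathfrak q$ of $R$ contains $J$ if and only if $\nu$ is not integral over $R_{\mathfrak q}$.*

*(3) If $R$ is universally catenary, then every minimal prime of $J$ has height $1$.*

Indeed, (1) holds because $T=R+uT$.

An element $b\in R$ lies in $J$ if and only if $b=b_1u+\dots+b_nu^n$ for some $n\ge1$ and some $b_i\in R$. This equation can be rewritten as
$$b\nu^n=b_1\nu^{n-1}+\dots+b_n.$$
Such an equation with $b\notin\mathfrak q$ is just an equation of integral dependence over $R_{\mathfrak q}$ with its denominators cleared. Thus (2) holds.

By (1), a minimal prime $\mathfrak q$ of $J$ is the contraction of a minimal prime $\mathfrak P$ of $uT$, and the two primes have the same residue field. If $R$ is universally catenary, then (2.1.1) gives $\operatorname{ht}\mathfrak q=\operatorname{ht}\mathfrak P$. By Krull's theorem, $\operatorname{ht}\mathfrak P=1$. Thus (3) holds. ∎

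Return to the setup of (1.1), and apply the lemma to a nonzero $\nu\in N$. If a prime $\mathfrak q$ of $R$ does not contain $I$, then $\nu$ is integral over $R_{\mathfrak q}$, by (2.1.5) applied to $\mathfrak q\cap A$. Hence
$$\mathbf V(J)\subset\mathbf V(IR)\quad\text{in }\operatorname{Spec}(R).\tag{2.2.1}$$

**(2.3)** *Proof of (1) in (1.1).* We first check that each of (a), (b), and (c) implies (d).

Under (a), the algebra $S/MS$ is the symmetric algebra of $N/M$. So $p(Z)=Y$ and $E=F$. Since $M\ne N$, the set $Z$ is nonempty, and so contains a closed point of $P$. Here $P=\mathbf P^e_A$, whose local ring at any closed point has dimension $d+e=r$.

Under (b), the set $Z$ is nonempty by (2.1.5). Any closed point of $Z$ then works by (2.1.4).

Under (c), the set $Z$ contains the closed fiber of $p$, and so every closed point of $P$. At one of these points, the local ring has dimension $r$.

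So assume (d), and let $\mathfrak n\subset S$ be the homogeneous prime of $z$. Then $\mathfrak n$ contains $M$ but not $N$, and $\operatorname{ht}\mathfrak n\ge r$. Choose $\nu\in N\setminus\mathfrak n$, and form $u$, $T$, and $J$ as in (2.2). Then $T$ is a graded subring of the localization $S[u]$, with $\deg u=-1$. Put
$$\mathfrak P:=T\cap\mathfrak nS[u].$$
The ring $S[u]$ is a finitely generated $T$-algebra with the same fraction field as $T$. So the inequality (2.1.1) gives
$$\operatorname{ht}\mathfrak P\ge\operatorname{ht}(\mathfrak nS[u])=\operatorname{ht}\mathfrak n\ge r.$$

The image of $u$ in $T/\mathfrak P$ is nonzero, since $u$ is a unit of $S[u]$. But this image is not a unit. Indeed, $\mathfrak P$ is homogeneous and contains $M$, so the graded $A$-algebra $T/\mathfrak P$ is generated by $u$ alone. It therefore vanishes in degree $1$, where an inverse of $u$ would lie.

Hence some prime of $T$ contains $\mathfrak P+uT$, and any such prime has height at least $r+1$. So (2.2.1), (2.2)(1), and Krull's theorem give
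$$\dim R/IR\ \ge\ \dim R/J\ =\ \dim T/uT\ \ge\ r.$$

It remains to pass from the cone to $E$. Choose a minimal prime $\mathfrak q$ of $IR$ with $\dim R/\mathfrak q\ge r$. It is homogeneous because $IR$ is. Put $\mathfrak p:=\mathfrak q\cap A$, and let $t$ be the transcendence degree of $R/\mathfrak q$ over $A/\mathfrak p$. By (2.1.2),
$$r\le\dim A/\mathfrak p+t.$$
Since $\mathfrak p\in Y$, we have $\mathfrak p\neq0$. So $\dim A/\mathfrak p<d\le r$, and hence $t\ge1$. Therefore $\operatorname{Proj}(R/\mathfrak q)$ is a nonempty integral closed subscheme of $C$, contained in $E$. It is proper and dominant over $\operatorname{Spec}(A/\mathfrak p)$, and its function field has transcendence degree $t-1$ over $A/\mathfrak p$. So (2.1.2) gives
$$\dim E\ge\dim A/\mathfrak p+t-1\ge r-1.$$
Together with (2.1.3), this proves (1). ∎

**(2.4)** *Proof of (2) in (1.1).* Assume the hypotheses of (2). The spaces $C$ and $P$ are irreducible and catenary. By (2.1.4), all their maximal chains therefore have length $r$.

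We show that every component of $E$ has codimension $1$ in $C$. This is enough, for then adjoining $C$ to a maximal chain of $E$ gives a maximal chain of $C$. So every maximal chain of $E$ has length $r-1$.

Let $\mathfrak q\subset R$ be the homogeneous prime of a component of $E$. It is a minimal prime of $IR$, and it does not contain $M$. Put $\mathfrak p:=\mathfrak q\cap A$, so that $\mathfrak p\in p(Z)\subset Y$. Let $k$ be the residue field of $R_{\mathfrak q}$, and write $\bar\mu\in k$ for the residue of $\mu\in M$. Since $M$ generates $R$ over $A$, the fiber ring of $S$ at $\mathfrak q$ is
$$\Phi:=S\otimes_Rk=(S\otimes_Ak)\big/(\mu\otimes1-1\otimes\bar\mu\ :\ \mu\in M).$$
We claim that *$\Phi$ is either zero or of infinite dimension as a $k$-vector space.*

Suppose (a) holds. Then $S\otimes_Ak$ is a polynomial ring, and the displayed relations form a system of inhomogeneous linear equations. Their linear parts $\mu\otimes1$ do not span $N\otimes_Ak$, because $\mathfrak p\in\operatorname{Supp}(N/M)$. So $\Phi$ is zero if the system is inconsistent. Otherwise, $\Phi$ is a polynomial ring in at least one variable.

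Suppose instead that $Z=p^{-1}p(Z)$ as sets. Take $\mu\in M\setminus\mathfrak q$. Then $\mu$ vanishes on the whole fiber $p^{-1}(\mathfrak p)$, and it has positive degree. So it lies in every homogeneous prime of $S\otimes_Ak(\mathfrak p)$, and hence is nilpotent in that ring. In $\Phi$, it is therefore both nilpotent and equal to the unit $\bar\mu$. Thus $\Phi=0$, and the claim holds in both cases.

If the nonzero $R_{\mathfrak q}$-module $S\otimes_RR_{\mathfrak q}$ were finite, then $\Phi$ would be finite-dimensional, and it would be nonzero by Nakayama's lemma. So this module is not finite. Since finitely many elements of $N$ generate $S$ as an algebra, some $\nu\in N$ is not integral over $R_{\mathfrak q}$.

Form $J$ from this $\nu$. Then $\mathfrak q\supset J$ by (2.2)(2). Since $\mathfrak q$ is minimal over $IR$, it is minimal over $J$ by (2.2.1). The ring $R$ is universally catenary because $A$ is. So $\operatorname{ht}\mathfrak q=1$ by (2.2)(3), and the component has codimension $1$ in $C$. ∎

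**(2.5)** *Proof of the criterion in (1.2).* Let $s\in B'$. The Noetherian ring $B[s]$ has finitely many minimal primes. It suffices to show that $s$ is integral over $B$ modulo each of them, since a power of the product of the resulting monic polynomials then vanishes at $s$.

Let $\mathfrak Q$ be one of these primes. It is the contraction of a minimal prime of $B'$, so $\mathfrak Q\cap B$ is a minimal prime of $B$. Put $R:=B/(\mathfrak Q\cap B)$, and let $\nu$ be the image of $s$ in $B[s]/\mathfrak Q$. We may assume $\nu\ne0$.

Since $B$ is locally equidimensional, each prime of $R$ has the same height as its preimage in $B$. So $\nu$ is integral over $R_{\mathfrak q}$ whenever $\operatorname{ht}\mathfrak q\le1$. In particular, $\nu$ is algebraic over the fraction field of $R$, and (2.2) applies. By its parts (2) and (3), the ideal $J$ has no minimal prime. Hence $1\in J$, and the equation displayed in the proof of (2.2), with $b=1$, shows that $\nu$ is integral over $R$. ∎
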